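\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PI}{\mathbb{P}_{\mathrm{inv}}}

\title{Invariable generation of finite simple groups, uniformly in the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that four random elements of any finite simple group invariably generate it with probability at least a positive absolute constant. For three elements of a simple group of Lie type of rank $r$, we show that the probability lies between two negative powers of $r$. This removes the restrictions on the field from a theorem of McKemmie and makes its second half quantitative. For two elements we find the exact order of magnitude, $r^{-\delta}(\log r)^{-3/2}$ with $\delta=0.086\ldots$. All estimates are uniform in the field and also hold for alternating groups of degree $r$. The proofs rest on an exact description of the semisimple part of a random element of a classical group.
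\end{abstract}

\section{Introduction}

The factorisation of an integer polynomial modulo a prime reveals an element of its Galois group, but only up to conjugacy. This led Dixon \cite{Dixon} to ask how many random elements are needed to generate a group when nothing is known about them except their conjugacy classes.

\begin{definition}
Elements $g_1,\dots,g_k$ of a finite group $G$ \emph{invariably generate} $G$ if $\langle g_1^{h_1},\dots,g_k^{h_k}\rangle=G$ for all $h_1,\dots,h_k\in G$. We write $\PI(G,k)$ for the probability that $k$ independent uniformly random elements have this property.
\end{definition}

For $G=A_n$ or $S_n$, Pemantle, Peres and Rivin \cite{PPR} and Eberhard, Ford and Green \cite{EFG} showed that $\PI(G,4)$ is bounded away from zero, while $\PI(G,3)\to0$ as $n\to\infty$. Burnette \cite{Burnette} has recently treated the corresponding questions for Ewens permutations.

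In bounded rank, two elements are enough. Garzoni and McKemmie \cite{GMc} proved that $\PI(G,2)\ge c/r+O(r^r/q)$, with $c>0$ absolute, for a simple group of Lie type of untwisted rank $r$ over $\F_q$. Moreover every finite simple group has an invariably generating pair, by Guralnick and Malle \cite{GM} and Kantor, Lubotzky and Shalev \cite{KLS}. Together these results give the following.

\begin{theorem}\label{bounded}
For each $r$ there is $c_r>0$ such that $\PI(G,2)\ge c_r$ for all finite simple groups $G$ of Lie type of untwisted rank $r$.
\end{theorem}

For groups $G_r(q)$ of unbounded rank, McKemmie \cite{McK} proved that $\PI(G_r(q),4)$ is bounded away from zero provided that $q$ exceeds an absolute constant, and that
\[\lim_{q\to\infty}\lim_{r\to\infty}\PI(G_r(q),3)=0.\]
Her comparison with the Weyl group has an additive error $O(1/q)$, so it does not apply to small fields. Garzoni and McKemmie \cite[Section~1]{GMc} single out classical groups of large rank over small fields as the case left open, and conjecture that the result for three elements needs no restriction on the field. Fulman and Guralnick \cite{FG25} have since shown that $\PI(SL_n(q),3)\to0$ as $n\to\infty$, independently of $q$. We settle the open case for all classical groups, and we estimate the rates of decay.

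\begin{notation}
Constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute. We put $H_n=\sum_{\ell\le n}1/\ell$ and
\[\delta_k=k-\frac{k-1}{\log 2}\left(1+\log\frac{k\log 2}{k-1}\right)\qquad(k=2,3).\]
Thus $\delta_2=1-(1+\log\log2)/\log 2=0.08607\ldots$ and $\delta_3=0.00221\ldots$. By a classical group we mean one of
\begin{equation}\label{list}
SL_n(q),\quad SU_n(q),\quad Sp_{2n}(q),\quad \Omega_{2n+1}(q)\ (q\text{ odd}),\quad\Omega_{2n}^{\pm}(q).
\end{equation}
Its natural module $V$ has dimension $d$ over $\F$, where $\F=\F_{q^2}$ for unitary groups and $\F=\F_q$ otherwise.
\end{notation}

\begin{theorem}\label{main}
There is an absolute constant $\gamma>0$ with the following property. Let $G$ be a finite simple group of Lie type of untwisted rank $r$ over any finite field, or let $G=A_r$ with $r\ge5$. Then
\begin{enumerate}[(a)]
\item $\PI(G,4)\gg1$;
\item $r^{-\delta_3}(\log 2r)^{-3/2}\ll\PI(G,3)\ll r^{-\gamma}$;
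\item $\PI(G,2)\asymp r^{-\delta_2}(\log 2r)^{-3/2}$.
\end{enumerate}
The same holds for the quasisimple covers of these groups, and for $S_r$ when $r$ is sufficiently large.
\end{theorem}

Groups of prime order and the finitely many sporadic groups cause no difficulty, so we obtain the following.

\begin{corollary}
There is a constant $c>0$ such that $\PI(G,4)\ge c$ for every finite simple group $G$. Four cannot be replaced by three in any family of groups of Lie type of unbounded rank.
\end{corollary}

To our knowledge, the power saving in (b) is new even for symmetric groups. We do not determine the correct exponent in (b). For symmetric groups, the upper bound in (c) follows quickly from an identity of Burnette \cite{Burnette}; see Section~\ref{two}.

In Sections~\ref{irred}--\ref{transfer}, $G$ is a group from (\ref{list}) and $n$ exceeds a suitable absolute constant. Section~\ref{irred} lists the maximal subgroups that matter, and Section~\ref{tori} describes how maximal tori act on $V$. In Section~\ref{distribution} we find the distribution of the semisimple part of a random element, without discarding the elements that have repeated eigenvalues. Section~\ref{transfer} uses this to compare $\PI(G,k)$ with a probability that does not involve $q$, losing only a constant factor and an error $O(n^{-1/4})$. We estimate that probability in Section~\ref{weyl} and deduce Theorem~\ref{main} in Section~\ref{end}.

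\section{Irreducible subgroups}\label{irred}

We use Aschbacher's classification of maximal subgroups in the form given in \cite{KL}. Fulman and Guralnick \cite[Theorem~7.7 and Lemmas~7.9--7.12]{FG12} showed that, in large rank $r$, the union of the maximal subgroups in the classes $\mathcal C_4,\dots,\mathcal C_8$ and $\mathcal S$ has density $O(q^{-r/3})$. Orthogonal subgroups of symplectic groups in characteristic $2$ are excluded from this union. We need only the following consequence.

\begin{proposition}\label{asch}
There is a union of conjugacy classes $N\subseteq G$ with $|N|/|G|\ll n^{-1/4}$ such that every maximal subgroup $M$ of $G$ with $M\not\subseteq N$ satisfies one of the following.
\begin{enumerate}[(i)]
\item $M$ is reducible on $V$.
\item $G=Sp_{2n}(q)$ with $q$ even, and $M$ preserves a quadratic form whose polar form is the given symplectic form.
\item $M$ permutes the summands of a decomposition $V=Y_1\oplus\dots\oplus Y_b$ into $b\ge2$ spaces of equal dimension. If $V$ carries a form, the $Y_j$ are all non-degenerate or all totally isotropic.
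\item $M$ normalises a field $\F'\subseteq\mathrm{End}_{\F}(V)$ of prime degree $b$ over $\F$.
\end{enumerate}
\end{proposition}

\section{Tori and their blocks}\label{tori}

Let $\widehat G$ be $GL_n(q)$ or $GU_n(q)$ in the linear and unitary cases, $SO(V)$ in the orthogonal cases with $q$ odd, and $G$ otherwise. Then $\widehat G=X_\sigma$ for a connected reductive group $X$ with Steinberg endomorphism $\sigma$. The index $|\widehat G:G|$ is prime to $q$ and at most $q+1$.

Each cycle of an element $w\in B_n=C_2\wr S_n$ has a length $\ell$ and a sign $\eta=\pm1$. The sign of $w$ is the product of the signs of its cycles. Let $W$ be the set of elements of sign $\epsilon$ if $G=\Omega_{2n}^\epsilon(q)$, and let $W=B_n$ otherwise. Every $w\in W$ determines a maximal torus $T_w$ of $\widehat G$, up to conjugacy. For linear and unitary groups $T_w$ depends only on the image of $w$ in $S_n$, and the signs are carried along just to keep the notation uniform.

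We recall the standard description of these tori; see also \cite[Section~3]{McK}. If $w$ has cycles $(\ell_j,\eta_j)$, then
\[V=V_0\oplus\bigoplus_{j\ge1}V_j,\qquad T_w=\prod_{j\ge1}C(\ell_j,\eta_j),\]
where the $j$th factor acts on $V_j$ alone and is identified with a finite subgroup of $\overline{\F}^\times$. The space $V_0$ is a fixed line if $G=\Omega_{2n+1}(q)$ and is zero otherwise. When there is a form, the summands are non-degenerate and mutually orthogonal.

For $t=(\alpha_j)\in T_w$ and $j\ge1$, we call $V_j$ a \emph{block} of $t$, with length $\ell_j$, sign $\eta_j$ and \emph{label} $\alpha_j$. The table gives the order of $C(\ell,\eta)$ and the list of eigenvalues on a block with label $\alpha$.
\[
\begin{array}{l|l|l|l}
G&|C(\ell,\eta)|&\text{eigenvalues }(0\le i<\ell)&\text{split when}\\ \hline
\text{linear}&q^\ell-1&\alpha^{q^i}&\text{never}\\
\text{unitary}&q^\ell-(-1)^\ell&\alpha^{(-q)^i}&\ell\text{ is even}\\
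\text{symplectic, orthogonal}&q^\ell-\eta&\alpha^{q^i},\ \alpha^{-q^i}&\eta=+1
\end{array}
\]
A \emph{split} block is the sum of two totally isotropic $T_w$-invariant subspaces, its \emph{halves}. In the orthogonal cases, a block of sign $\eta$ is a quadratic space of type $\eta$.

The entries of an eigenvalue list fill one orbit of a group acting on $\overline{\F}^\times$. In the three rows this group is generated by $x\mapsto x^q$, by $x\mapsto x^{-q}$, and by $x\mapsto x^{\pm q}$, respectively. Hence the eigenvalue sets of two blocks are either equal or disjoint.

\begin{definition}
A label $\alpha$ is \emph{regular} if its eigenvalue list has no repetition. It is \emph{generic} if $\alpha^c$ is regular for all $1\le c\le d$. An element of $G$ is \emph{separable} if it has $d$ distinct eigenvalues.
\end{definition}

\begin{lemma}\label{regular}
The proportion of $C(\ell,\eta)$ that is not regular is $O(q^{-\ell/2})$. The proportion that is not generic is $O(n^2q^{-\ell/2})$.
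\end{lemma}
\begin{proof}
A repetition gives $\alpha^2=1$, or $\alpha^{q^i}=\alpha^{\pm1}$ for some $0<i<\ell$. Since $\alpha^{q^\ell}=\alpha^{\pm1}$, we may replace $i$ by $\ell-i$ and so assume that $i\le\ell/2$. These equations have $O(q^{\ell/2})$ solutions in total, and $|C(\ell,\eta)|\ge q^\ell/2$. The second assertion follows because $\alpha\mapsto\alpha^c$ is at most $c$-to-one.
\end{proof}

\begin{lemma}\label{subspaces}
Let $t\in T_w\cap G$ be separable.
\begin{enumerate}[(a)]
\item The irreducible $t$-invariant subspaces are the non-split blocks, the halves of the split blocks, and $V_0$ if it is non-zero. Every invariant subspace is a sum of some of these.
\item If $V$ carries a form, a non-degenerate invariant subspace is a sum of whole blocks and possibly $V_0$. A totally isotropic invariant subspace is a sum of halves of distinct split blocks.
\item If $G=Sp_{2n}(q)$ with $q$ even, then $t$ preserves exactly one quadratic form with the given polar form. Its type is the sign of $w$.
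\end{enumerate}
\end{lemma}
\begin{proof}
The eigenvalues on each space listed in (a) form one Galois orbit over $\F$, and no eigenvalue is repeated. This proves (a).

If an invariant subspace contains just one half of a block, that half lies in its radical. A totally isotropic subspace contains no non-zero non-degenerate subspace. This proves (b).

For (c), the maximal tori of $\Omega^\epsilon_{2n}(q)<Sp_{2n}(q)$ are tori of the symplectic group with the same signed cycle types. So there is an invariant form of the stated type. The difference of two invariant forms is the square of an invariant linear form. It vanishes because $1$ is not an eigenvalue of $t$.
\end{proof}

\section{Distribution of semisimple parts}\label{distribution}

The next identity comes from two counting theorems of Steinberg. Its use for estimating proportions goes back to Lehrer \cite{Lehrer} and to Isaacs, Kantor and Spaltenstein \cite{IKS}; see also \cite{NP}. The argument for $SL_n(q)$ in \cite{FG25} likewise rests on counting unipotent elements in centralisers.

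\begin{proposition}\label{steinberg}
Choose $w\in W$ uniformly and then $t\in T_w$ uniformly. The $\widehat G$-class of $t$ has the same distribution as the class of the semisimple part of a uniform element of $\widehat G$.
\end{proposition}
\begin{proof}
Let $s\in\widehat G$ be semisimple and put $C=C_X(s)^\circ$. The elements with semisimple part $s$ correspond to the unipotent elements of $C_\sigma$. The $\sigma$-stable maximal tori of $X$ containing $s$ are those of $C$. Both sets have size $|C_\sigma|_p^2$, where $p$ is the characteristic \cite[Theorems~3.4.1 and~6.6.1]{Carter}. So, writing $g_s$ for the semisimple part of $g$, every class function $f$ satisfies
\[\sum_{g\in\widehat G}f(g_s)=\sum_{T}\sum_{t\in T_\sigma}f(t),\]
where $T$ runs over the $\sigma$-stable maximal tori. The class of tori attached to $w$ has $|\widehat G|/(z_w|T_w|)$ members, where $1/z_w$ is the density of the corresponding $\sigma$-conjugacy class in the Weyl group \cite[Section~3.3]{Carter}. Dividing by $|\widehat G|$ gives the result.
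\end{proof}

\begin{definition}
A \emph{Poisson sample} $A$ is a random collection of points $(\ell,\eta)\in\{1,\dots,n\}\times\{\pm1\}$, in which the numbers of copies of the pairs $(\ell,\eta)$ are independent Poisson variables with means $1/(2\ell)$. Different copies count as different points. The \emph{length} of a set of points is the sum of their lengths $\ell$, and its \emph{sign} is the product of their signs $\eta$. In a \emph{labelled} sample, each point also has an independent uniform label in $C(\ell,\eta)$.
\end{definition}

The probability that $A$ has $c_\ell$ points of length $\ell$ for every $\ell$ is
\begin{equation}\label{cauchy}
e^{-H_n}\prod_\ell\frac{1}{\ell^{c_\ell}c_\ell!},\qquad\text{where}\quad\frac1{en}\le e^{-H_n}\le\frac1n.
\end{equation}
By Cauchy's formula, the product is the probability of the cycle type $(c_\ell)$ in $S_v$, where $v=\sum\ell c_\ell$. In particular $A$ has length $v$ with probability $e^{-H_n}$ for each $0\le v\le n$, so
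\begin{equation}\label{short}
\Prob(A\text{ has length less than }\theta n)\ge\theta/e\qquad(0<\theta\le1).
\end{equation}

Call the block that belongs to the cycle of $w$ through $1$ \emph{distinguished}, and call the other blocks \emph{ordinary}.

\begin{proposition}\label{coupling}
A uniform element $g\in G$ can be coupled with a uniform $w\in W$ and an element $t\in T_w$, conjugate in $\widehat G$ to the semisimple part of $g$, so that the following hold.
\begin{enumerate}[(a)]
\item The lengths, signs and labels of the ordinary blocks are distributed as a labelled Poisson sample conditioned to have length less than $n$.
\item Unless $G=\Omega^\pm_{2n}(q)$, the sign of the distinguished block is uniform and independent of the data in (a).
\item Given $w$ and the ordinary labels, the distinguished label is uniform on a coset of a subgroup of index at most $q+1$.
\end{enumerate}
\end{proposition}
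\begin{proof}
First we check that every factor $C(\ell,\eta)$ of $T_w$ maps onto $\widehat G/G$. For the determinant this is clear from the table. For the spinor norm, apply Proposition~\ref{steinberg}, whose proof works in any rank, to $SO(V_j)$. Each maximal torus has at least half of its elements in $\Omega(V_j)$, and the average proportion is exactly one half. So the proportion is one half for every torus.

Since $|\widehat G:G|$ is prime to $q$, an element of $\widehat G$ lies in $G$ if and only if its semisimple part does. We therefore condition on $t\in G$ in Proposition~\ref{steinberg}. Given $w$ and the ordinary labels, this event has probability $1/|\widehat G:G|$. So their joint distribution is unchanged, and (c) holds.

Finally, the cycle through $1$ in a uniform permutation has uniform length in $\{1,\dots,n\}$, and the remaining letters are permuted uniformly. The signs of the cycles are independent and uniform, except that their product is prescribed when $G=\Omega^\pm_{2n}(q)$. Comparison with (\ref{cauchy}) gives (a) and (b).
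\end{proof}

By conjugating $t$ to the semisimple part of $g$, we may speak of the blocks of $g$.

\begin{definition}
We say that $g$, together with its blocks, is \emph{typical} if
\begin{enumerate}[(T1)]
\item the distinguished block has a generic label, and no other block has the same length;
\item the lengths of the blocks have greatest common divisor $1$;
\item there are blocks of odd length of both signs.
\end{enumerate}
\end{definition}

\begin{lemma}\label{typical}
A uniform element of $G$ is typical with probability $1-O(n^{-1/4})$.
\end{lemma}
\begin{proof}
The distinguished block has length at most $\sqrt n$ with probability at most $n^{-1/2}$. If it is longer, then by Lemma~\ref{regular} and Proposition~\ref{coupling}(c) its label fails to be generic with probability $O(n^2q^{1-\sqrt n/2})$. A random permutation has on average at most $1/\ell$ cycles of length $\ell$, so the distinguished length is repeated with probability at most $H_n/n$.

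By (\ref{short}), an event concerning the ordinary blocks has at most $e$ times its probability for a Poisson sample. If (T2) fails, then some prime $b\mid n$ divides every length. There are at most $\log_2n$ such primes, and each contributes at most
\[e\cdot\exp\Big(-\sum_{\ell\le n,\ b\nmid\ell}1/\ell\Big)\ll n^{-1/2}.\]
Similarly, (T3) fails with probability at most $2e\cdot\exp(-\sum_{\ell\le n,\ \ell\text{ odd}}1/(2\ell))\ll n^{-1/4}$.
\end{proof}

\section{Invariant spaces and common sums}\label{transfer}

From now on $k\in\{2,3,4\}$, and $A_1,\dots,A_k$ are independent Poisson samples.

\begin{definition}
The samples have a \emph{common sum} if they have non-empty subsets, one from each sample, which all have the same length. They have a \emph{common signed sum} if these subsets can be chosen to have the same sign as well. Let $p_k(n)$ be the probability that there is no common sum, and let $p_k^\pm(n)$ be the probability that there is no common signed sum.
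\end{definition}

Our aim in this section is the following comparison, in which $q$ does not appear.

\begin{theorem}\label{compare}
There are absolute constants $c,C>0$ such that
\[c\,p_k(n)-Cn^{-1/4}\le\PI(G,k)\le C\,p_k^\pm(n)+Cn^{-1/4}.\]
If $G$ is not orthogonal, then $p_k^\pm(n)$ may be replaced by $p_k(n)$.
\end{theorem}

The lower bound depends on a criterion for invariable generation. Recall the set $N$ from Proposition~\ref{asch}.

\begin{lemma}\label{criterion}
Let $g_1,\dots,g_k\in G\setminus N$ be separable and typical, with associated elements $w_1,\dots,w_k\in W$. Suppose that their sets of ordinary blocks each have length less than $n/4$ and have no common sum. If $G=Sp_{2n}(q)$ or $\Omega_{2n+1}(q)$, suppose also that $w_1$ and $w_2$ have opposite signs. Then $g_1,\dots,g_k$ invariably generate $G$.
\end{lemma}
\begin{proof}
The hypotheses are preserved when the $g_i$ are conjugated separately. So it suffices to show that no maximal subgroup $M$ contains all the $g_i$. We go through the cases of Proposition~\ref{asch}.

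\emph{Case (i).} Let $U$ be a minimal non-zero $M$-invariant subspace. If there is a form, then $U$ is non-degenerate or totally isotropic. If $G=\Omega_{2n+1}(q)$ and $U$ is non-degenerate of odd dimension, replace $U$ by $U^\perp$. By Lemma~\ref{subspaces}, either $U$ is a sum of whole blocks of every $g_i$, or it is a sum of halves of distinct split blocks of every $g_i$. In both cases the blocks involved have a total length $L>0$ which does not depend on $i$.

Suppose that $L=n$. If $U$ is a sum of halves, then every block is split. This contradicts (T3), since a negative block of odd length is never split. If $U$ is a sum of whole blocks, then $G=\Omega_{2n+1}(q)$ because $U\ne V$. The type of $U$ is then the sign of both $w_1$ and $w_2$, again a contradiction.

Hence $0<L<n$. Either $L<n/4$ and no distinguished block is involved, or $L>3n/4$ and all of them are. In the second case we pass to the complementary sets of blocks. Either way the ordinary blocks have a common sum, which was excluded.

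\emph{Case (ii).} By Lemma~\ref{subspaces}(c), $w_1$ and $w_2$ would have the same sign.

For the other two cases put $g=g_1$. Let $V_*$ be its distinguished block and let $R$ be the set of eigenvalues on $V_*$, so that $|R|>2d/3$. Suppose that $Y\le V\otimes\overline{\F}$ is a direct sum of $c\ge2$ non-zero subspaces which $g$ permutes cyclically. The characteristic polynomial of $g$ on $Y$ is a polynomial in $x^c$ with distinct roots. Its roots therefore fall into sets of size $c$ with a common $c$th power. By (T1), each such set contains at most one member of $R$, and hence at least one eigenvalue outside $R$. It follows that
\begin{equation}\label{few}
\text{fewer than $d/3$ members of $R$ are eigenvalues of $g$ on $Y$.}
\end{equation}

\emph{Case (iii).} An irreducible subspace of $V_*$ has dimension greater than $d/3$. By separability it lies in the sum of one $\langle g\rangle$-orbit of summands. By (\ref{few}), this orbit consists of a single summand, say $Y_1$. Thus $b=2$ and $g$ fixes both summands. If they are totally isotropic, then every block is split, contrary to (T3). Otherwise Lemma~\ref{subspaces} gives $V_*\le Y_1$, which is impossible as $\dim Y_1=d/2$.

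\emph{Case (iv).} The space $V\otimes\overline{\F}$ is a direct sum of $b$ subspaces, indexed by the $\F$-embeddings of $\F'$ in $\overline{\F}$. If $g$ does not centralise $\F'$, it permutes them cyclically, contrary to (\ref{few}). So $g$ is $\F'$-linear. Each irreducible $g$-invariant subspace is the kernel of a polynomial in $g$. It is therefore an $\F'$-space, and its dimension is divisible by $b$. In a block of length $\ell$ this dimension divides $2\ell$, so (T2) forces $b=2$. But it is odd in a positive block of odd length, and such a block exists by (T3).
\end{proof}

We shall use Harris's inequality \cite{Harris}: decreasing events in a family of independent random variables are positively correlated. For Poisson samples, labelled or not, the variables are the multiplicities of the possible points. An event is decreasing if it is preserved by deleting points.

\begin{proof}[Proof of Theorem~\ref{compare}]
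Label the samples $A_i$. For $m\ge1$, let $\mathcal R_m$ be the event that, for some $i$, the combined eigenvalue list of the points of $A_i$ of length $m$ has a repetition. This requires an irregular label or two labels with the same eigenvalue set. By Lemma~\ref{regular},
\begin{equation}\label{repeat}
\Prob(\mathcal R_m)\ll\frac{q^{-m/2}}m+\frac1{m^2}\cdot\frac{2m}{q^m-1}\ll2^{-m/2}.
\end{equation}
Let $\mathcal R_0$ be the certain event. We apply the same definitions to the ordinary blocks of independent uniform elements $g_1,\dots,g_k\in G$.

Suppose that all the $g_i$ are typical, and let $m$ be the largest index for which $\mathcal R_m$ holds. We claim that each eigenvalue on an ordinary block of length greater than $m$ is a simple eigenvalue of the corresponding $g_i$. Indeed, the label of such a block is regular, and the block shares no eigenvalue with another of the same length. Shorter blocks and $V_0$ have smaller eigenvalue sets. Longer blocks have regular labels, and so have larger eigenvalue sets. Since all these sets are orbits, the claim follows.

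\emph{Upper bound.} By the claim, $g_i$ stabilises each of its ordinary blocks of length greater than $m$, because it commutes with its semisimple part. Suppose that these blocks have a common signed sum. Then the $g_i$ stabilise proper non-zero subspaces $U_i$ of equal dimension. If there is a form, the $U_i$ are non-degenerate and isometric. They lie in one $G$-orbit, by Witt's lemma and because the isometry group of $U_1$ meets every coset of $G$ in the isometry group of $V$. So the $g_i$ do not invariably generate $G$. The signs are needed here only for orthogonal groups.

Let $\mathcal F_m$ be the event that the points of length greater than $m$ have no common signed sum. For Poisson samples, it is independent of the points of length at most $m$. There are no such points with probability $e^{-kH_m}$, so
\[\Prob(\mathcal F_m)\le e^{kH_m}p_k^\pm(n)\ll(m+1)^kp_k^\pm(n).\]
By Proposition~\ref{coupling}, Lemma~\ref{typical}, (\ref{short}) and (\ref{repeat}),
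\[\PI(G,k)\le e^k\sum_{m=0}^n\Prob(\mathcal R_m)\Prob(\mathcal F_m)+O(n^{-1/4})\ll p_k^\pm(n)+n^{-1/4}.\]

\emph{Lower bound.} Consider three events for the labelled samples: there is no common sum; every $A_i$ has length less than $n/4$; no $\mathcal R_m$ with $m\ge1$ occurs. The second has probability at least $(4e)^{-k}$. For the third, use (\ref{repeat}) to choose an absolute constant $m_0$ with $\sum_{m>m_0}\Prob(\mathcal R_m)\le1/2$. Forbidding all points of length at most $m_0$ shows that its probability is at least $e^{-kH_{m_0}}/2$.

All three events are decreasing, so they occur together with probability $\gg p_k(n)$. By Proposition~\ref{coupling}(a), the same is true for the ordinary blocks of $g_1,\dots,g_k$. By part (b) of that proposition, the sign condition in Lemma~\ref{criterion} costs at most a factor $2$. Discarding the tuples in which some $g_i$ lies in $N$ or is not typical costs $O(n^{-1/4})$. In the remaining tuples each $g_i$ is separable, by (T1) and the claim with $m=0$. So Lemma~\ref{criterion} applies to them.
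\end{proof}

\section{Common sums in Weyl groups}\label{weyl}

We say that the points of $A_i$ have \emph{colour} $i$. To deal with parity in alternating groups, we need slightly more than the absence of a common sum.

\begin{definition}
A non-empty set of points is \emph{balanced} if the lengths of its $k$ colour classes pairwise differ by at most $k$. Let $p_k^0(n)$ be the probability that there is no balanced set.
\end{definition}

Clearly $p_k^0(n)\le p_k(n)\le p_k^\pm(n)$.

\subsection{Lower bounds}

The case $k=4$ below is a small variation on the results of \cite{PPR,EFG}. For $k=2,3$, the idea of constraining the counts in dyadic intervals by a barrier comes from Ford's work on divisors \cite{Ford} and its analogue for permutations \cite{EFGk}.

\begin{proposition}\label{lower}
We have $p_4^0(n)\gg1$, and $p_k^0(n)\gg n^{-\delta_k}(\log 2n)^{-3/2}$ for $k=2,3$.
\end{proposition}
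\begin{proof}
Let $K$ be a large constant and put $I_j=[2^{K+j-1},2^{K+j})$ for $j\ge1$. We may assume that $n$ is large in terms of $K$. We only consider configurations with no point shorter than $2^K$, so a balanced set must contain every colour. Given the numbers and colours of the points in each $I_j$, their lengths are independent. A length in $I_j$ takes any particular value with probability at most $3\cdot2^{-K-j}$.

\emph{The case $k=4$.} Allow points of all positive lengths, which only makes a balanced set more likely. Since $\log2<0.7$, the strong law of large numbers gives the following for large $K$. With probability at least $1/2$, every colour has at most $0.7v$ points with length in $[2^K,2^v)$, for all $v>K$. Independently, with probability $\gg1$ there is no point shorter than $2^K$. Condition on counts with these properties.

Consider the sets whose longest points of the four colours lie in $I_{v_1-K},\dots,I_{v_4-K}$, where $v_1\ge\dots\ge v_4>K$. There are $O(2^{0.7(v_1+\dots+v_4)})$ of them. By varying the first three of these points, we see that each is balanced with probability $O(2^{-v_1-v_2-v_3})$. The expected number of balanced sets is therefore
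\[\ll\sum_{v_1\ge\dots\ge v_4>K}2^{0.7v_4-0.3(v_1+v_2+v_3)}\ll2^{-K/5}.\]
This is less than $1/2$ when $K$ is large.

\emph{The cases $k=2,3$.} Put $a=k-1$ and $J=\lfloor\log_2n\rfloor-K$. For non-negative integers $\nu=(\nu_1,\dots,\nu_J)$, write $S_j=\sum_{i\le j}(\nu_i-a)$. Call $\nu$ \emph{admissible} if
\[S_j\le0\text{ for all }j,\qquad S_J=0,\qquad\sum_{j=1}^J(3/2)^{S_j}\le C_0.\]
We claim that, for a suitable $C_0$ independent of $K$, a vector $\xi$ of independent Poisson variables with mean $a$ is admissible with probability $\gg J^{-3/2}$.

Let $\mathcal B$ be the event that $\xi$ satisfies the first two conditions. Every vector with $S_J=0$ has a cyclic shift which satisfies them, namely one starting just after a maximum of $S$. So $\Prob(\mathcal B)\ge\Prob(S_J=0)/J\gg J^{-3/2}$.

A fixed centred walk with finite positive variance stays at or below $x\ge0$ for $j$ steps with probability $O((1+x)j^{-1/2})$ \cite[Section~5.1]{LL}. Apply this to the first third of the steps and to the last third read backwards, and apply the local limit theorem to the middle third. This gives
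\[\Prob(S_1,\dots,S_j\le0,\ S_j=-x)\ll(1+x)(1+j)^{-3/2},\]
and the same bound holds for the walk $-S$. Using it before time $j$, and for the reversed walk after time $j$, we get
\[\E\Big[1_{\mathcal B}\sum_j(3/2)^{S_j}\Big]\ll\sum_{j=1}^J\sum_{x\ge0}\frac{(2/3)^x(1+x)^2}{(1+j)^{3/2}(1+J-j)^{3/2}}\ll J^{-3/2}.\]
Markov's inequality now proves the claim.

For admissible $\nu$, let $\mathcal E_\nu$ be the event that the samples together have exactly $\nu_j$ points in $I_j$ for $1\le j\le J$, and no other points. Since $\sum_{\ell\in I_j}1/\ell\ge\log2$ and $\sum\nu_j=aJ$, for fixed $K$ we have
\[\Prob(\mathcal E_\nu)\ge e^{-kH_n}\frac{(k\log2)^{aJ}}{\prod_j\nu_j!}
=e^{-kH_n}\Big(\frac{ek\log2}{a}\Big)^{aJ}\Prob(\xi=\nu)\gg n^{-\delta_k}\Prob(\xi=\nu).\]
It remains to show that, given $\mathcal E_\nu$, the expected number of balanced sets is at most $1/2$ when $K$ is large.

If $k=2$, at most $2^{S_j+j}$ sets have their longest point in $I_j$. Each is balanced with probability $O(2^{-K-j})$. The expected number is $O(2^{-K}\sum_j2^{S_j})=O(2^{-K}C_0)$.

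If $k=3$, first fix the colours. Consider the sets which have a longest point of colour $c$ in $I_j$, and whose longest point of any other colour lies in $I_i$, where $i\le j$. There are at most $2^{S_i+2i+Z}$ of them, where $Z$ counts the points of colour $c$ in $I_{i+1}\cup\dots\cup I_j$. By varying the two specified points, we see that each set is balanced with probability $O(2^{-2K-i-j})$. The colours are independent and uniform, so $\E\,2^Z=(4/3)^{S_j-S_i+2(j-i)}$. The expected number of balanced sets is thus
\[\ll4^{-K}\sum_{i\le j}(3/2)^{S_i}(4/3)^{S_j}(8/9)^{j-i}\le9\cdot4^{-K}C_0.\]
In both cases a sufficiently large $K$ completes the proof.
\end{proof}

\subsection{Two elements}\label{two}

The next argument is a signed form of Burnette's reciprocal exchange identity \cite[Section~3.2]{Burnette}, which involves a quantity studied by Green and Sawhney \cite{GS}.

\begin{proposition}\label{upper2}
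We have $p_2^\pm(n)\ll n^{-\delta_2}(\log2n)^{-3/2}$.
\end{proposition}
\begin{proof}
Let $\mathcal F$ be the event that there is no common signed sum and $A_1$ has length less than $n$. By Harris's inequality and (\ref{short}), $p_2^\pm(n)\le e\,\Prob(\mathcal F)$.

Let $U$ be the disjoint union of $A_1$ and $A_2$. Let $L(U)$ be the number of integers in $[0,n)$ which are lengths of subsets of $U$. Given $U$, the set $A_1$ is a uniformly random subset. If a different subset $P$ has the same length and sign as $A_1$, then $A_1\setminus P$ and $P\setminus A_1$ give a common signed sum. So at most $2L(U)$ choices of $A_1$ lead to $\mathcal F$.

The law of a single Poisson sample $A$ has density $e^{H_n}2^{-|U|}$ with respect to the law of $U$. Hence
\[\Prob(\mathcal F)\le2\,\E\big[2^{-|U|}L(U)\big]=2e^{-H_n}\,\E\,L(A).\]
For $1\le v\le n$, the probability that $A$ has a subset of length $v$ is the limiting proportion of permutations of large degree that fix a set of size $v$. By \cite[Theorem~1.1]{EFGk}, this is $O(v^{-\delta_2}(\log2v)^{-3/2})$. Summing over $v$ gives the result.
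\end{proof}

\subsection{Three elements}

As in the work of Maier and Tenenbaum \cite{MT} and of Eberhard, Ford and Green \cite{EFG}, we build a dense set of differences and try to hit it with new points. To gain a power of $n$, we update this set each time the scale grows by a constant factor. This is possible as long as the set is not concentrated on lines.

\begin{proposition}\label{upper3}
There is an absolute constant $\gamma>0$ such that $p_3^\pm(n)\ll n^{-\gamma}$.
\end{proposition}
\begin{proof}
Regard points as elements of $\Gamma=\Z\times\Z/2\Z$, with signs written additively. Put
\[\Lambda=\Gamma^3/\{(z,z,z):z\in\Gamma\},\]
and let $\Lambda_i\cong\Gamma$ be the image of the $i$th factor. Then $\Lambda=\Lambda_i\oplus\Lambda_{i'}$ whenever $i\ne i'$. An \emph{$i$-line} is a coset of $\Lambda_i$. For a set $P$ of points, let $y_P\in\Lambda$ be the image of the triple of sums of its colour classes. Any set $P$ with $y_P=0$ that is not empty gives a common signed sum.

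Let $\beta$ be a positive multiple of $100$, and put
\[B=2^\beta,\qquad m=0.68\beta,\qquad\rho=8^{-m}/1600,\qquad x_j=B^j/\rho.\]
We consider only those $x_j$ which are at most $n$. The number of points of one colour with length in $(x_j,x_{j+1}]$ is Poisson, with mean between $\beta\log2-1$ and $\beta\log2$. Since $\log2>0.68$, we can fix $\beta$ so that, with probability at least $0.995$, all three colours have at least $m$ such points. Given their number, we generate these points as an independent sequence. Each takes any allowed value in $\Gamma$ with probability between $1/(2\beta Bx_j)$ and $1/x_j$. The \emph{past at time $j$} means the sequences of points of length at most $x_j$.

We construct non-empty sets $D_j\subseteq\Lambda$, determined by the past at time $j$, such that
\begin{enumerate}[(1)]
\item each element of $D_j$ equals $y_P$ for some set $P$ of points of length at most $x_j$, whose colour classes each have length at most $2mx_j$;
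\item $|D_j|\le B^{2j}$, and every line contains at most $B^j$ elements of $D_j$.
\end{enumerate}
We start with $D_0=\{0\}$ and write $u_j=|D_j|/B^{2j}\in(0,1]$. In the first two steps below, we condition on the past at time $j$ and put $x=x_j$.

\emph{Step 1: constructing $D_{j+1}$.} Suppose that each colour has at least $m$ points with length in $(x,Bx]$, and keep the first $m$ of each. Consider the $8^m|D_j|$ pairs $(z,P)$, where $z\in D_j$ and $P$ is a subset of these $3m$ points. Call $(z,P)$ \emph{spoiled} if one of the following holds.
\begin{itemize}
\item There is another pair $(z',P')$ with $z'+y_{P'}=z+y_P$.
\item For some $i$, there are more than $B^j$ pairs $(z',P')$ such that $P'$ differs from $P$ outside colour $i$ and $z'+y_{P'}$ lies on the $i$-line through $z+y_P$.
\end{itemize}

We bound the probability that a given pair is spoiled. If $P'\ne P$ differs from $P$ only in colour $i$, then $y_P-y_{P'}$ lies in $\Lambda_i$ and takes each value with probability at most $1/x$. By (2), it lies in $D_j-z$ with probability at most $B^j/x=\rho$. If $P$ and $P'$ differ in at least two colours, each value has probability at most $1/x^2$, and the corresponding bound is $|D_j|/x^2\le\rho^2$. So the first condition has probability at most $8^m\rho$.

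If $P$ and $P'$ differ outside colour $i$, then $y_P-y_{P'}$ lies on any given $i$-line with probability at most $1/x$. By Markov's inequality, the second condition has probability at most $3\cdot8^m|D_j|/(xB^j)\le3\cdot8^m\rho$.

Thus each pair is spoiled with probability at most $1/400$, and more than half of the pairs are spoiled with probability at most $0.005$. Altogether, with probability at least $0.99$, there are enough points and at least half of the pairs are unspoiled.

In that event, the unspoiled pairs give at least $8^m|D_j|/2\ge B^{2.03}|D_j|$ distinct elements $z+y_P$. The $i$-line through one of them contains at most $2^mB^j$ of these elements arising from sets that agree with $P$ outside colour $i$, and at most $B^j$ others. The total is at most $B^{j+1}$. Let $D_{j+1}$ be the set of these elements, cut down to size $B^{2j+2}$ by a fixed rule if it is larger. Outside that event, put $D_{j+1}=D_j$.

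Property (2) holds by construction, and (1) holds because $2mx+mBx\le2mBx$. We have shown that
\begin{equation}\label{growth}
u_{j+1}\ge B^{-2}u_j\ \text{ always},\qquad\Prob\big(u_{j+1}\ge\min(1,B^{0.03}u_j)\mid\text{past}\big)\ge0.99.
\end{equation}

\emph{Step 2: finding a common signed sum.} For each element of $D_j$, fix a set as in (1), and let $s_1,s_2,s_3\in\Gamma$ be the sums of its colour classes. Let $s\in\Gamma$ have first coordinate in $((B-1)x,Bx]$. Since $B\ge2m+2$, each $s-s_i$ has first coordinate in $(x,Bx]$. The triples $(s-s_1,s-s_2,s-s_3)$ obtained in this way are distinct, because the image of such a triple in $\Lambda$ determines the element of $D_j$. So there are at least $x|D_j|$ of them.

If the first points of the three colours in $(x,Bx]$ form one of these triples, then there is a common signed sum. Let $\mathcal F_j$ be the event that the points of length at most $x_j$ have no common signed sum. It follows that
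\begin{equation}\label{hit}
\Prob(\mathcal F_{j+1}\text{ fails}\mid\text{past})\ge\frac{0.99\,x|D_j|}{(2\beta Bx)^3}=c_0u_j,\qquad\text{where }c_0=\frac{0.99\rho^2}{(2\beta B)^3}.
\end{equation}

\emph{Step 3: iteration.} For $\tau>0$, put $\Phi_j=1_{\mathcal F_j}u_j^{-\tau}$. Since $\mathcal F_{j+1}\subseteq\mathcal F_j$, (\ref{growth}) and (\ref{hit}) give
\[\E[\Phi_{j+1}\mid\text{past}]\le
\begin{cases}
(0.99B^{-0.03\tau}+0.01B^{2\tau})\,\Phi_j&\text{if }u_j<B^{-0.03},\\
(1-c_0B^{-0.03})B^{2\tau}\,\Phi_j&\text{if }u_j\ge B^{-0.03}.
\end{cases}\]
At $\tau=0$, the first factor equals $1$ and has derivative $-0.0097\log B$, while the second factor is less than $1$. So we can fix $\tau>0$ such that both factors are at most some $\lambda<1$. As $u_0=1$ and $u_j\le1$, we obtain
\[\Prob(\mathcal F_j)\le\E\,\Phi_j\le\lambda^j.\]
The largest $j$ with $x_j\le n$ is $\log n/\log B+O(1)$. This proves the proposition with $\gamma=\log(1/\lambda)/\log B$.
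\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

The centre of a quasisimple group $G$ lies in its Frattini subgroup. So a tuple invariably generates $G$ if and only if its image invariably generates $G/Z(G)$, and $\PI(G,k)=\PI(G/Z(G),k)$.

When $r$ is bounded, the upper bounds are trivial. The lower bounds then follow from Theorem~\ref{bounded} and, for alternating groups, from the existence of an invariably generating pair. This covers all the exceptional groups.

For a group in (\ref{list}) with $n$ large, we have $r\in\{n-1,n\}$. The theorem follows from Theorem~\ref{compare} and Propositions~\ref{lower}, \ref{upper2} and~\ref{upper3}. The error $O(n^{-1/4})$ is absorbed because $\delta_3<\delta_2<1/4$.

Finally, let $G=A_n$ or $S_n$ with $n$ large. Elements which fix non-empty proper subsets of a common size do not invariably generate $G$. As in Proposition~\ref{coupling}, the cycles of a uniform element of $S_n$ that avoid $1$ have the lengths of a Poisson sample conditioned to have length less than $n$. Therefore $\PI(G,k)\le(2e)^kp_k(n)$, which gives the upper bounds.

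For the lower bounds, Harris's inequality and (\ref{short}) show that, with probability $\gg p_k^0(n)$, there is no balanced set and every $A_i$ has length less than $n/4$. In this event every point has length greater than $k$, since a shorter point would form a balanced set by itself.

From each $A_i$ form a partition of $n$. Its parts are the lengths of the points of $A_i$, possibly one extra part equal to $i$, and one part greater than $n/2$. Including the extra part changes the parity, so we can choose the partition to be even if $G=A_n$ and odd if $G=S_n$. Different multisets of lengths give different partitions. By (\ref{cauchy}), a uniform element of $G$ has the resulting cycle type with at least $1/k$ times the probability of that multiset. So $k$ random elements have cycle types that arise in this way with probability $\gg p_k^0(n)$.

Such elements have no common fixed set size in $[1,n/2]$. Indeed, sets of this size avoid the long cycles. They cannot all consist of the extra cycles alone, because these have different lengths. Removing the extra cycles would therefore leave a balanced set.

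It follows that any conjugates of the $k$ elements generate a transitive subgroup. This subgroup is $G$ unless each element lies in a transitive subgroup not containing $A_n$. By Eberhard, Ford and Koukoulopoulos \cite[Theorem~1.1]{EFK}, one random element does so with probability $O(n^{-0.08})$. All $k$ do so with probability $O(n^{-0.16})$, which is $o(p_k^0(n))$ by Proposition~\ref{lower}. Hence $\PI(G,k)\gg p_k^0(n)$, and the proof is complete.\qed

\begin{remark}
The proof shows that $\PI(G,3)\asymp p_3(n)$ for linear, unitary and symplectic groups of large rank, so the order of magnitude is the same for all three families and all fields. We expect that it is $n^{-\delta_3+o(1)}$, but we have not proved the corresponding upper bound. The constant $\gamma$ given by Proposition~\ref{upper3} is far smaller than $\delta_3$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Burnette} C. Burnette, Invariant subsets and invariable generation of Ewens random permutations and cyclations, arXiv:2611.41875.
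\bibitem{Carter} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.
\bibitem{Dixon} J. D. Dixon, Random sets which invariably generate the symmetric group, Discrete Math. 105 (1992).
\bibitem{EFGk} S. Eberhard, K. Ford, B. Green, Permutations fixing a $k$-set, Int. Math. Res. Not. (2016).
\bibitem{EFG} S. Eberhard, K. Ford, B. Green, Invariable generation of the symmetric group, Duke Math. J. 166 (2017).
\bibitem{EFK} S. Eberhard, K. Ford, D. Koukoulopoulos, Permutations contained in transitive subgroups, Discrete Anal. (2016).
\bibitem{Ford} K. Ford, The distribution of integers with a divisor in a given interval, Ann. of Math. 168 (2008).
\bibitem{FG12} J. Fulman, R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, Trans. Amer. Math. Soc. 364 (2012).
\bibitem{FG25} J. Fulman, R. Guralnick, Derangements in finite classical groups and characteristic polynomials of random matrices, arXiv:2507.21025.
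\bibitem{GMc} D. Garzoni, E. McKemmie, On the probability of generating invariably a finite simple group, arXiv:2008.03812.
\bibitem{GS} B. Green, M. Sawhney, The proportion of permutations fixing a $k$-set, arXiv:2604.28116.
\bibitem{GM} R. Guralnick, G. Malle, Simple groups admit Beauville structures, J. Lond. Math. Soc. 85 (2012).
\bibitem{Harris} T. E. Harris, A lower bound for the critical probability in a certain percolation process, Proc. Cambridge Philos. Soc. 56 (1960).
\bibitem{IKS} I. M. Isaacs, W. M. Kantor, N. Spaltenstein, On the probability that a group element is $p$-singular, J. Algebra 176 (1995).
\bibitem{KLS} W. M. Kantor, A. Lubotzky, A. Shalev, Invariable generation and the Chebotarev invariant of a finite group, J. Algebra 348 (2011).
\bibitem{KL} P. Kleidman, M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.
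\bibitem{LL} G. F. Lawler, V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem{Lehrer} G. I. Lehrer, Rational tori, semisimple orbits and the topology of hyperplane complements, Comment. Math. Helv. 67 (1992).
\bibitem{MT} H. Maier, G. Tenenbaum, On the set of divisors of an integer, Invent. Math. 76 (1984).
\bibitem{McK} E. McKemmie, Invariable generation of finite classical groups, arXiv:1910.03623.
\bibitem{NP} A. C. Niemeyer, C. E. Praeger, Estimating proportions of elements in finite groups of Lie type, J. Algebra 324 (2010).
\bibitem{PPR} R. Pemantle, Y. Peres, I. Rivin, Four random permutations conjugated by an adversary generate $S_n$ with high probability, Random Structures Algorithms 49 (2016).
\end{thebibliography}
\end{document}
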